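\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{Def}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Gx}{\mathscr G_{x_0}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Gevrey asymptotics for difference operators]{Sharp Gevrey asymptotics of eigenfunctions\\ for a class of difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

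\begin{document}

\begin{abstract}
We consider difference operators $H_\ep=T_\ep+V_\ep$ on $\ell^2((\ep\Z)^d)$ with a one-well potential and coefficients of Gevrey class $s\ge1$. The WKB expansions belonging to any low lying level, of any multiplicity, are shown to be Gevrey series of order $2s-1$. Suitably truncated, they give the exact eigenvalues, and the amplitudes of the exact eigenfunctions, up to $O(\exp(-c\,\ep^{-1/(2s-1)}))$. This holds at any distance from the well, as long as the phase is the Finsler distance and stays smooth. For analytic coefficients the errors are exponentially small. The exponent $1/(2s-1)$ is optimal for every $s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the accuracy, as $\ep\to0$, of WKB expansions for the low lying spectrum of the operators
\begin{equation}\label{H}
H_\ep=T_\ep+V_\ep,\qquad T_\ep u(x)=\sum_{\eta\in\Z^d}a_\eta(x;\ep)\,u(x+\ep\eta),\qquad V_\ep u(x)=V(x;\ep)u(x),
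\end{equation}
where the potential has a single well. They act on functions on $\R^d$ and on each lattice $\Gx=x_0+(\ep\Z)^d$. We give $\ell^2(\Gx)$ the scalar product $\ep^d\sum_x\bar u(x)v(x)$.

Klein and Rosenberger \cite[Theorem 1.6]{KR3} constructed quasimodes $u_je^{-\varphi/\ep}$ for $H_\ep$ near the well. Their remainder is $O(\ep^\infty)e^{-\varphi/\ep}$, and on the lattice they are orthonormal up to $O(\sqrt\ep)$. The strongest later result known to us is due to the same authors \cite[Theorems 1.7 and 1.8]{KR5}. It continues the quasimodes along minimal geodesics, improves the orthonormality to $O(\ep^\infty)$, and shows that they approximate Dirichlet eigenfunctions up to $O(\ep^\infty)e^{-\varphi/\ep}$. Neither paper bounds the growth of the coefficients or goes beyond all powers of $\ep$. We do both, with the optimal exponent in each Gevrey class.

For Schr\"odinger operators the theory goes back to Helffer and Sj\"ostrand \cite{HS}, who also obtain exponentially small errors for analytic potentials. For analytic pseudodifferential and Toeplitz operators, ground state quasimodes near a well with exponentially small error are treated by Martinez and Sordoni \cite{MS} and by Deleporte \cite{De}. The Gevrey WKB method of Lascar and Moyano \cite{LM} concerns operators of real principal type, which excludes the bottom of a well. The exponent $1/(2s-1)$ also occurs for Bergman kernels with Gevrey weights, see Xiong and Xu \cite{XX}.

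We do not separate the eigenvalues before estimating. In the spirit of the Grushin reduction in \cite{HS}, we solve a matrix equation $PU=UM$ in integer powers of $\ep$. Half-integer powers enter only when $M$ is diagonalized over a field of Laurent series, as in Klein and Schwarz \cite{KS}; here that field consists of Gevrey series. The main technical result is Proposition \ref{formal}. It rests on a maximum principle for the $n$-th derivatives of solutions of the transport equation, which gains a factor $1/n$ both at the well and away from it. Each order in $\ep$ costs two derivatives, and the result is a growth like $(2k)!^s/k!$.

Our first assumption is that of \cite{KR3}, with the jumps indexed by $\eta\in\Z^d$.

\begin{hyp}\label{hyp1}
\begin{enumerate}
\item The $a_\eta$ are real and smooth, and there are $a^{(k)}_\eta\in C^\infty(\R^d)$ with the following properties.
\begin{enumerate}
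\item For all $b>0$, $N\in\N$ and $\alpha\in\N^d$, uniformly in $x$, $\eta$ and $\ep\in(0,\ep_0]$,
\[
|\partial_x^\alpha a_\eta^{(N)}|+\ep^{-N}\Big|\partial_x^\alpha\Big(a_\eta-\sum_{k<N}\ep^ka^{(k)}_\eta\Big)\Big|\le Ce^{-b|\eta|}.
\]
\item $\sum_\eta a^{(0)}_\eta=0$, and $a^{(0)}_\eta\le0$ for $\eta\ne0$.
\item $a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$.
\item The $\eta$ with $a^{(0)}_\eta(0)<0$ generate the group $\Z^d$.
\end{enumerate}
\item $V$ is real, smooth and polynomially bounded, and $V\sim\sum_k\ep^kV_k$ locally uniformly, with $V_k\in C^\infty(\R^d)$. There are $c_0,R_0>0$ with $V\ge c_0$ for $|x|\ge R_0$. The function $V_0\ge0$ vanishes only at $0$, and this minimum is non-degenerate.
\end{enumerate}
\end{hyp}

Condition (a)(iv) says that the leading kinetic symbol at $x=0$ vanishes on the torus only at $\xi=0$. By (a)(i) and (iii), $a^{(0)}_\eta=a^{(0)}_{-\eta}$, and $T_\ep$ is bounded and symmetric. The function
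\[
q(x,\xi)=q_0(x,\xi)-V_0(x),\qquad q_0(x,\xi)=\sum_{\eta\neq0}|a^{(0)}_\eta(x)|\big(\cosh(\eta\cdot\xi)-1\big),
\]
is convex in $\xi$. Let $B=\frac12D^2_\xi q(0,0)$ and $A=\frac12D^2V_0(0)$, and let $\lambda_\nu^2$, with $\lambda_\nu>0$, be the eigenvalues of $B^{1/2}AB^{1/2}$. The harmonic approximation has the eigenvalues $\ep e_\alpha$, where
\[
e_\alpha=\sum_{\nu=1}^d\lambda_\nu(2\alpha_\nu+1)+V_1(0)+\sum_\eta a^{(1)}_\eta(0),\qquad\alpha\in\N^d.
\]
We fix one of these numbers and call it $E$. Let $m$ be the number of $\alpha$ with $e_\alpha=E$. Let $m_+$ and $m_-$ count those with $|\alpha|$ even and odd, respectively.

\begin{hyp}\label{hyp2}
$\Omega$ is an open neighborhood of $0$. The function $\varphi\in C^\infty(\Omega)$ has a non-degenerate local minimum $\varphi(0)=0$ and solves $q(x,\nabla\varphi)=0$. Let $Z(x)=\nabla_\xi q(x,\nabla\varphi(x))$, and let $\kappa_\tau$ be the flow of $-Z$. For each $x\in\Omega$, the point $\kappa_\tau(x)$ stays in $\Omega$ for $\tau\geq0$ and tends to $0$ as $\tau\to\infty$.
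\end{hyp}

Fix $s\in[1,\infty]$. A function is of class $G^s$ if locally $\|D^nu\|\le C^{n+1}n!^s$. Thus $G^1$ is the analytic class. For $s=\infty$, a bound containing factorials raised to a power depending on $s$ is read as a bound by a constant that may depend on the indices. With this convention the next assumption is void for $s=\infty$. We write $\hat a_\eta=a_\eta+\delta_{\eta0}V$ and $\hat a^{(k)}_\eta=a^{(k)}_\eta+\delta_{\eta0}V_k$.

\begin{hyp}\label{hyp3}
For each compact $K\subset\Omega$ and each $b>0$ there is $C$ such that, on $K$ and for all $n,k,N,\eta,\ep$,
\[
\|D^n\hat a_\eta^{(k)}\|\le C^{n+k+1}n!^sk!^{2s-1}e^{-b|\eta|},\qquad
\Big|\hat a_\eta-\sum_{k<N}\ep^k\hat a^{(k)}_\eta\Big|\le C^{N+1}N!^{2s-1}\ep^Ne^{-b|\eta|}.
\]
\end{hyp}

The last assumption is needed only for the pointwise description of exact eigenfunctions.

\begin{hyp}\label{hyp4}
$\varphi$ has a locally Lipschitz extension $\bar\varphi$ to $\R^d$ with $q(x,\nabla\bar\varphi)\le0$ almost everywhere.
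\end{hyp}

\begin{rem}
\begin{enumerate}
\item By \cite[Lemma 1.3]{KR3}, the equation $q(x,\nabla\varphi)=0$ has a smooth solution near $0$ with a non-degenerate minimum at $0$. Hypotheses \ref{hyp2} and \ref{hyp4} then hold for a small sublevel set $\Omega=\{\varphi<\sigma\}$, with $\bar\varphi=\sigma$ outside $\Omega$.
\item $\Omega$ need not be small. If the $\eta$ with $a_\eta^{(0)}(x)<0$ span $\R^d$ at every $x$, the Finsler distance to the well is locally Lipschitz and satisfies the inequality in Hypothesis \ref{hyp4}, see \cite{KR1,KR5}. The interiors of the domains used in \cite{KR5} are therefore allowed. For $d=1$ one can then take $\Omega=\R$.
\item Hypothesis \ref{hyp3} holds for the discrete Laplacian plus a potential $V=V_0$ which is of class $G^s$ in $\Omega$.
\end{enumerate}
\end{rem}

\begin{Def}
A quantity is \emph{negligible} if it is $O(\exp(-c\,\ep^{-1/(2s-1)}))$ for some $c>0$. For $s=\infty$ this means $O(\ep^\infty)$. For a family $f(\ep)$ in a Banach space we write $f\approx\sum_{k\ge0}\ep^{k/2}f_k$, and call $f$ a \emph{realization} of the series, if
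\[
\Big\|f(\ep)-\sum_{k<N}\ep^{k/2}f_k\Big\|\le C^{N+1}N!^{s-\frac12}\ep^{N/2}\qquad(N\in\N,\ \ep\text{ small}),
\]
with $C$ independent of $N$ and $\ep$. A series with finitely many negative powers is first multiplied by a power of $\ep$.
\end{Def}

We use the following standard facts. A series has a realization if and only if $\|f_k\|\le C^{k+1}k!^{s-1/2}$. One realization is the sum over $k<c\,\ep^{-1/(2s-1)}$ with $c$ small, or a Borel sum if $s=\infty$. Minimizing over $N$ shows that $f\approx0$ if and only if $f$ is negligible. The relation $\approx$ is compatible with sums, products and multiplication by $\ep^{\pm1/2}$. For series in integer powers of $\ep$, it amounts to the bound $C^{N+1}N!^{2s-1}\ep^N$ for the remainder after $N$ terms.

\begin{Lem}\label{phase}
Under Hypotheses \ref{hyp1}--\ref{hyp3}, $\varphi$ is of class $G^s$ in $\Omega$.
\end{Lem}

Our main result is the following.

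\begin{theo}\label{main}
Assume Hypotheses \ref{hyp1}--\ref{hyp3}. There are $N_0\in\N$ and real formal series
\[
E_j=E+\sum_{k\ge1}\ep^{k/2}E_{jk},\qquad u_j=\ep^{-N_0}\sum_{k\ge0}\ep^{k/2}u_{jk},\qquad u_{jk}\in C^\infty(\Omega),\quad 1\le j\le m,
\]
such that the following holds for every compact neighborhood $K\subset\Omega$ of $0$.
\begin{enumerate}
\item For some $C$ and all $n,k$,
\[
|E_{jk}|\le C^{k+1}k!^{s-\frac12},\qquad\sup_K\|D^nu_{jk}\|\le C^{n+k+1}n!^sk!^{s-\frac12}.
\]
\item Let $\chi\in C_0^\infty(\Omega)$ be real and equal to $1$ near $K$. Take real realizations $E_j(\ep)$ and $u_j(\cdot\,;\ep)\in C(\supp\chi)$, and put $v_j=\ep^{-d/4}\chi\,u_j(\cdot\,;\ep)e^{-\varphi/\ep}$. Then
\[
\sup_K\,e^{\varphi/\ep}\big|(H_\ep-\ep E_j(\ep))v_j\big|\qquad\text{and}\qquad\big\|(H_\ep-\ep E_j(\ep))v_j\big\|
\]
are negligible. The norm may be that of $L^2(\R^d)$ or, uniformly in $x_0$, that of $\ell^2(\Gx)$.
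\item $\langle v_i,v_j\rangle-\delta_{ij}$ is negligible, both in $L^2(\R^d)$ and, uniformly in $x_0$, in $\ell^2(\Gx)$.
\item The substitution $\sqrt\ep\mapsto-\sqrt\ep$ permutes the $E_j$, and at least $|m_+-m_-|$ of them contain only integer powers of $\ep$. For each such $j$, the powers in $u_j$ are all integers or all in $\Z+\frac12$. The first case always occurs if $m_-=0$, and the second if $m_+=0$.
\end{enumerate}
\end{theo}

The same accuracy holds for the exact spectral data. For any set $\Sigma\supset\Omega$, let $H^\Sigma_\ep=\mathbf 1_\Sigma H_\ep\mathbf 1_\Sigma$ be the Dirichlet operator on $\ell^2(\Gx\cap\Sigma)$. The choice $\Sigma=\R^d$ gives $H_\ep$ itself. A Dirichlet operator around one well of a multi-well potential, as in \cite{KR5}, is also covered, since one may raise $V$ outside $\Sigma$.

\begin{theo}\label{exact}
Assume Hypotheses \ref{hyp1}--\ref{hyp3}. Let $I=[E-\delta_0,E+\delta_0]$, $\delta_0>0$, contain no $e_\alpha\neq E$. For small $\ep$, uniformly in $x_0$, the following holds.
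\begin{enumerate}
\item The spectrum of $H_\ep^\Sigma$ in $\ep I$ consists of exactly $m$ eigenvalues $\mu_1,\dots,\mu_m$, counted with multiplicity. They can be numbered so that $\mu_j-\ep E_j(\ep)$ is negligible.
\item Assume also Hypothesis \ref{hyp4}. Let $\psi$ be a real normalized eigenfunction for $\mu_j$, and let $J$ be the set of $i$ with $E_i=E_j$ as formal series. Then there are real numbers $\gamma_i$ with $\sum_{i\in J}\gamma_i^2=1$ such that, for each compact $K\subset\Omega$,
\[
\sup_{x\in K\cap\Gx}\Big|\ep^{d/4}e^{\varphi(x)/\ep}\psi(x)-\sum_{i\in J}\gamma_i\,u_i(x;\ep)\Big|\quad\text{is negligible.}
\]
\end{enumerate}
\end{theo}

The exponents cannot be improved, even for the discrete Laplacian in one dimension.

\begin{theo}\label{sharp}
Let $1\le s<\infty$, $d=1$, $T_\ep u(x)=2u(x)-u(x+\ep)-u(x-\ep)$, $V=V_0$ and $E=e_0$.
\begin{enumerate}
\item There is a potential, of class $G^s$ near $0$, with $|E_{1,2k}|\ge\frac12k!^{2s-1}$ for all $k\ge1$.
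\item There are two choices of a potential of class $G^s$ and of a lattice $\Gx$ which give the same series $E_1$, while the lowest eigenvalues differ by at least $\exp(-C\ep^{-1/(2s-1)})$ for all small $\ep$.
\end{enumerate}
\end{theo}

By (b), no method of summing $E_1$ can give a better exponent in Theorem \ref{exact}(a). We do not determine the best constant $c$. For $s=\infty$, Theorem \ref{main}(a)--(c) and Theorem \ref{exact} are essentially the results of \cite{KR3,KR5}, and Theorem \ref{main}(d) is in \cite{KR3} when $m_+m_-=0$. We do not consider the vanishing of the remainder at $x=0$, which is also stated in \cite{KR3}.

The paper is organized as follows. Section \ref{s2} contains the maximum principle and the proof of Lemma \ref{phase}. In Section \ref{s3} we expand the conjugated operator, and in Section \ref{s4} we solve and estimate the transport equations. The three theorems are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. Constants $C,c>0$ may change from line to line.

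\section{Proof of Lemma \ref{phase}}\label{s2}

After a linear change of variables, $B=\mathbf 1$ and $A=\diag(\lambda_\nu^2)$. This replaces $\Z^d$ by a lattice $\Gamma$, and the factor $\ep^d$ in the scalar product by the volume of a cell of $\ep\Gamma$. The $L^2$ and $\ell^2$ products are multiplied by the same constant. The eikonal equation gives $(D^2\varphi(0))^2=A$, so
\[
\varphi=\varphi_0+O(|x|^3),\qquad\varphi_0(x)=\tfrac12\sum_\nu\lambda_\nu x_\nu^2,\qquad DZ(0)=2\diag(\lambda_\nu).
\]
We write $Zu=Z\cdot\nabla u$. Convexity of $q$ gives $Z\varphi\ge q(x,\nabla\varphi)-q(x,0)=V_0$. Hence $\varphi>0$ in $\Omega\setminus\{0\}$, and $\varphi$, $V_0$ and $|x|^2$ are comparable on compact subsets of $\Omega$.

Call a compact neighborhood $K\subset\Omega$ of $0$ \emph{admissible} if $\kappa_\tau(K)\subset K$ for $\tau\ge0$. Small closed balls around $0$ are admissible, and the flow carries any compact subset of $\Omega$ into such a ball in finite time. So every compact subset of $\Omega$ lies in an admissible set.

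Let $u$ be smooth with values in a Euclidean space, and let $\|D^nu(x)\|$ be the norm of the multilinear map $D^nu(x)$. Given an admissible $K$ and $L>0$, put
\[
|u|_{n,x}=\frac{\|D^nu(x)\|}{n!},\qquad|u|_n=\max_{x\in K}\rho(x)^n|u|_{n,x},\qquad\rho=e^{-L\varphi}.
\]
Then $|uv|_n\le\sum_i|u|_i|v|_{n-i}$, and the same holds at each point.

\begin{Lem}\label{max}
For each admissible $K$ there are $L$ and $C$ such that, for all smooth $u$ and all $n\ge1$,
\[
n|u|_n\le C\Big(|Zu|_n+\sum_{i=2}^n(n-i+1)\,|Z|_i\,|u|_{n-i+1}\Big).
\]
\end{Lem}

\begin{proof}
The matrix $DZ(0)$ is positive definite and $Z\varphi>0$ away from $0$. So we can choose $L$ with $L\,Z\varphi+\langle DZ\,\xi,\xi\rangle\ge c>0$ on $K$ for all unit vectors $\xi$. Let $x\in K$ and unit vectors $e,\xi_1,\dots,\xi_n$ maximize
\[
\Theta=\rho(x)^n\langle e,D^nu(x)[\xi_1,\dots,\xi_n]\rangle,
\]
so that $\Theta=n!\,|u|_n$. Replacing $x$ by $\kappa_\tau(x)\in K$ cannot increase $\Theta$. Therefore
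\[
\rho^n\langle e,D^{n+1}u[Z,\xi_1,\dots,\xi_n]\rangle\ge nL\,(Z\varphi)\,\Theta .
\]
As a function of $\xi_j$ alone, $\Theta$ is a linear form which is maximal on the unit sphere at $\xi_j$. Replacing $\xi_j$ by $DZ\,\xi_j$ thus multiplies it by $\langle DZ\,\xi_j,\xi_j\rangle$.

Now expand $\rho^n\langle e,D^n(Zu)[\xi_1,\dots,\xi_n]\rangle$ by the Leibniz rule. The terms with at most one derivative on $Z$ add up to at least $cn\Theta$. The terms with $i\ge2$ derivatives on $Z$ are bounded in total by $n!\,\rho^{-1}(n-i+1)|Z|_i|u|_{n-i+1}$.
\end{proof}

From now on $L$ is chosen as in this lemma.

\begin{proof}[Proof of Lemma \ref{phase}]
Let $s<\infty$, let $K$ be admissible, and put $p=\nabla\varphi$ and $\Psi(x)=(x,p(x))$. Differentiating the eikonal equation gives $Zp=-(\nabla_xq)\circ\Psi$, while $Z=(\nabla_\xi q)\circ\Psi$. By Hypothesis \ref{hyp3}, $q$ is of class $G^s$ on $\Omega\times\R^d$. Hence $|\nabla q|_{l,z}\le C_0^l(l-1)!^{s-1}$ for $z\in\Psi(K)$ and $l\ge1$. Define $y_n$ and $z_n$ by
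\[
y_n=\frac{|\Psi|_n}{(n-1)!^{s-1}},\qquad\sum_{n\ge1}z_nr^n=\sum_{l\ge1}\Big(C_0\sum_{n\ge1}y_nr^n\Big)^l .
\]
If $n_1+\dots+n_l=n$, then $(l-1)!\prod_i(n_i-1)!\le(n-1)!$. So Fa\`a di Bruno's formula bounds $|Z|_n$ and $|Zp|_n$ by $(n-1)!^{s-1}z_n$. Lemma \ref{max} for $u=p$, together with $(i-1)!(n-i)!\le(n-1)!$, yields
\begin{equation}\label{yn}
y_n\le\frac{C_1}{n}z_n+C_1\sum_{i=2}^{n-1}z_i\,y_{n-i+1},\qquad n\ge2 .
\end{equation}

Let $Y_N=\sum_{n=2}^Ny_nr^{n-1}$ and $X_N=\sum_{n=2}^Nz_nr^{n-1}$. Suppose that $r>0$ is small and $Y_{N-1}\le1$. The terms with $l\ge2$ in $z_2,\dots,z_N$ involve only $y_1,\dots,y_{N-1}$, so $X_N\le C_0Y_N+Cr$. Fix $n_*\ge2C_0C_1$. Summing \eqref{yn} over $n_*<n\le N$ gives
\[
Y_N\le Y_{n_*}+\frac{X_N}{2C_0}+C_1X_{N-1}Y_{N-1}.
\]
Since $Y_{n_*}=O(r)$, we get $Y_N\le C_2(r+Y_{N-1}^2)$ with $C_2$ independent of $N$ and $r$. For a fixed small $r$, induction gives $Y_N\le2C_2r$ for all $N$. Thus $y_n\le C^n$.
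\end{proof}

\section{Expansion of the conjugated operator}\label{s3}

We begin with an elementary bound, proved by means of formal norms of the type introduced in \cite{BK}.

\begin{Lem}\label{exp}
Let $\phi$ be real and smooth, with $|\phi|_{n,z}\le C_0^nn!^{s-1}$ for $n\ge1$ at a point $z$. For each $\theta>0$ there is $C=C(C_0,\theta)$ with
\[
|e^{\Lambda\phi}|_{n,z}\le C^nn!^{s-1}e^{\Lambda\phi(z)+\theta|\Lambda|},\qquad\Lambda\in\R,\ n\in\N .
\]
The corresponding bound holds for the coefficients of $e^{\Lambda\phi}$ if $\phi$ is a complex formal power series without constant term.
\end{Lem}

\begin{proof}
For $s<\infty$, the norm $\|g\|_r=\sum_nr^n|g|_{n,z}/n!^{s-1}$ on Taylor series is submultiplicative. For small $r$ we have $\|\phi-\phi(z)\|_r\le\theta$, hence $\|e^{\Lambda(\phi-\phi(z))}\|_r\le e^{\theta|\Lambda|}$. For $s=\infty$ use the chain rule.
\end{proof}

For $u$ compactly supported in $\Omega$, define on $\Omega$
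\[
\mathcal P_\ep u=\ep^{-1}e^{\varphi/\ep}H_\ep(e^{-\varphi/\ep}u).
\]
Let $K\subset\Omega$ be compact and $\delta>0$ small. For $x\in K$ and $|h\eta|\le\delta$ set
\[
w_\eta(x,h)=\exp\Big(-\int_0^1\eta\cdot\nabla\varphi(x+\tau h\eta)\,d\tau\Big).
\]
Then $w_\eta(x,\ep)=e^{(\varphi(x)-\varphi(x+\ep\eta))/\ep}$. For $\eta=|\eta|\omega$ we can write $w_\eta=\exp(|\eta|\phi_\omega(x,|\eta|h))$. By Lemma \ref{phase}, $\phi_\omega$ is of class $G^s$, uniformly in the unit vector $\omega$. Lemma \ref{exp} and the inequality $|\eta|^j\le j!\,e^{|\eta|}$ give
\begin{equation}\label{w}
\big|\partial_h^jw_\eta(\cdot,h)/j!\big|_{n,x}\le C^{n+j+1}n!^{s-1}j!^s\,e^{C_*|\eta|},
\end{equation}
where $C$ and $C_*$ depend only on $\varphi$ and $K$. We introduce the differential operators
\begin{equation}\label{Pk}
P_k=\sum_{\eta\in\Gamma}\ \sum_{i+j+l=k+1}\hat a^{(i)}_\eta\,\frac{\partial_h^jw_\eta(\cdot,0)}{j!}\,\frac{(\eta\cdot\nabla)^l}{l!},\qquad k\ge-1,
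\end{equation}
and write $P=\sum_{k\ge0}\ep^kP_k$. By a \emph{symbol} we mean a formal series $\sum_{k\geq0}\ep^ku_k$ with $u_k\in C^\infty(\Omega)$ and $|u_k|_{n,x}\le C^{n+k+1}n!^{s-1}k!^{2s-1}$ on each compact subset of $\Omega$.

\begin{prop}\label{conj}
\begin{enumerate}
\item $P_{-1}=0$ and $P_0=Z+f$, where $Z$ and $f$ are of class $G^s$ and $f(0)=e_0$. The second order part of $P_1$ at $x=0$ is $-\Delta$.
\item On each admissible set, for $j\ge1$ and $n\ge0$,
\[
|P_ju|_n\le\sum_{l=0}^{j+1}\sum_{i=0}^nC^{n-i+j}(n-i)!^{s-1}(j+1-l)!^{2s-1}\frac{(i+l)!}{i!}\,|u|_{i+l}.
\]
\item Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $K$, and let $u(\cdot\,;\ep)$ realize a symbol $u$ in $C(\supp\chi)$. Then $\mathcal P_\ep(\chi u(\cdot\,;\ep))\approx Pu$ in $C(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $a_\eta^{(0)}$ is even in $\eta$, we have $P_{-1}=-q(x,\nabla\varphi)=0$ and $\sum_\eta a^{(0)}_\eta e^{-\eta\cdot\nabla\varphi}\eta=Z$. Moreover
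\[
f=\sum_\eta e^{-\eta\cdot\nabla\varphi}\Big(\hat a^{(1)}_\eta-\tfrac12\hat a^{(0)}_\eta D^2\varphi[\eta,\eta]\Big).
\]
The values at $0$ follow from $-\frac12\sum_\eta a^{(0)}_\eta(0)\,\eta\otimes\eta=B=\mathbf 1$. The regularity follows from \eqref{w} and Hypothesis \ref{hyp3}.

(b) We have $|(\eta\cdot\nabla)^lu/l!|_{i,x}\le e^{|\eta|}\frac{(i+l)!}{i!}|u|_{i+l,x}$. Insert this, \eqref{w} and Hypothesis \ref{hyp3} with $b=C_*+2$ into \eqref{Pk}, and apply the Leibniz rule. The factor $\rho^{-l}$ is absorbed in $C^j$.

(c) Choose $\delta$ so that $\chi=1$ on the $\delta$-neighborhood of $K$, and let $x\in K$. If $\ep|\eta|\le\delta$, the term of index $\eta$ in $\ep\mathcal P_\ep(\chi u)(x)$ is
\[
\hat a_\eta(x;\ep)\,w_\eta(x,\ep)\,u(x+\ep\eta;\ep).
\]
Each factor has an expansion in $\ep$ whose $N$-th coefficient, and whose $N$-th remainder divided by $\ep^N$, are at most $C^{N+1}N!^{2s-1}$ times a weight. For the first factor the weight is $e^{-b|\eta|}$. For the second it is $e^{C_*|\eta|}$, by \eqref{w} and Taylor's formula. For the third it is $e^{|\eta|}$. To see this, expand $u_k(x+\ep\eta)$ to order $N-k$ and use $|\eta|^{N-k}\le(N-k)!\,e^{|\eta|}$. For large $b$, the product satisfies the same bounds with weight $e^{-2|\eta|}$.

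Now let $\ep|\eta|>\delta$. Since $\varphi$ is Lipschitz on $K\cup\supp\chi$, the exact term is $O(e^{-2|\eta|})$. The $k$-th coefficient of its formal expansion is still at most $C^{k+1}k!^{2s-1}e^{-2|\eta|}$. As
\[
e^{-|\eta|}\le e^{-\delta/\ep}\le(N-k)!\,(\ep/\delta)^{N-k},\qquad0\le k\le N,
\]
the $N$-th remainder is at most $C^{N+1}N!^{2s-1}\ep^Ne^{-|\eta|}$. Summing over $\eta$ and dividing by $\ep$ proves (c).
\end{proof}

\section{Construction of formal Gevrey expansions}\label{s4}

\begin{prop}\label{formal}
There are a row $U=\sum_k\ep^kU_k$ of $m$ real symbols and a series $M=\sum_k\ep^kM_k$ of real $m\times m$ matrices with
\[
PU=UM,\qquad\|M_k\|\le C^{k+1}k!^{2s-1}.
\]
The matrix $M_0-E$ is nilpotent. The Taylor series at $0$ of the components of $U_0$ are linearly independent.
\end{prop}

\begin{proof}
Let $\lambda_*=\min_\nu\lambda_\nu$, and fix $n_0$ with $e_0+n_0\lambda_*>E$. Call a function \emph{flat} if its derivatives of order less than $n_0$ vanish at $0$. Let $\mathcal J$ be the space of smooth functions modulo flat ones, represented by the polynomials of degree less than $n_0$.

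Since $P_0x^\alpha=e_\alpha x^\alpha+O(|x|^{|\alpha|+1})$, the operator $P_0$ is triangular on $\mathcal J$. Its generalized eigenspace $\mathcal J_E$ for $E$ has dimension $m$. Let $\mathcal J'$ be the invariant complement, and let $J_0$ be a row of basis vectors of $\mathcal J_E$. Define $M_0$ by $P_0J_0=J_0M_0$ in $\mathcal J^m$. Then $M_0-E$ is nilpotent.

\step{1: flat right hand sides}
We integrate along characteristics, as in \cite[Proposition 3.5]{DS}. For a flat row $F\in C^\infty(\Omega)^m$ set
\[
\mathcal SF(x)=\int_0^\infty\exp\Big(-\int_0^\tau f(\kappa_\sigma x)\,d\sigma\Big)F(\kappa_\tau x)\,e^{\tau M_0}\,d\tau .
\]
On an admissible $K$ we have $\|D^j\kappa_\tau\|\le C_je^{-\lambda_*\tau}$ for all $j\geq0$. In a small ball, where $\langle DZ\,\xi,\xi\rangle\ge\lambda_*|\xi|^2$, this follows from Gronwall's inequality and induction on $j$. It extends to $K$ because $K$ enters the ball in finite time.

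Consequently the exponential factor and each of its derivatives are $O(e^{-e_0\tau})$. Also $\|D^iF(y)\|\le C|y|^{n_0-i}\|F\|_{C^{n_0}(K)}$ for $i\le n_0$ and $y\in K$. So the chain rule gives
\[
\|F\circ\kappa_\tau\|_{C^n(K)}\le C_ne^{-n_0\lambda_*\tau}\|F\|_{C^n(K)},\qquad n\ge n_0 .
\]
By the choice of $n_0$ the integral converges in $C^\infty(\Omega)$, and $\|\mathcal SF\|_{C^n(K)}\le C_n\|F\|_{C^n(K)}$ for $n\ge n_0$. The operator $U\mapsto P_0U-UM_0$ acts on the integrand as $-\partial_\tau$. Hence $\mathcal SF$ is a flat solution of $P_0U-UM_0=F$.

\step{2: the transport equations}
Put $U_0=J_0-\mathcal S(P_0J_0-J_0M_0)$, so that $P_0U_0=U_0M_0$. For an arbitrary $F\in C^\infty(\Omega)^m$ we look for a row $U'$ and a matrix $M'$ with
\begin{equation}\label{tr}
P_0U'-U'M_0-U_0M'=F .
\end{equation}
The spectra of $P_0|_{\mathcal J'}$ and $M_0$ are disjoint. Therefore $(J,M')\mapsto P_0J-JM_0-J_0M'$ is a bijection from $(\mathcal J')^m\times\R^{m\times m}$ onto $\mathcal J^m$. This determines $M'$ and a polynomial $J$ solving \eqref{tr} modulo flat functions. Applying $\mathcal S$ to the flat error gives a solution of \eqref{tr} with
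\begin{equation}\label{low}
\|U'\|_{C^n(K)}+\|M'\|\le C_n\|F\|_{C^n(K)},\qquad n\ge n_0 .
\end{equation}
For $k\ge1$ we let $(U_k,M_k)$ be this solution for
\begin{equation}\label{Fk}
F_k=-\sum_{j=1}^kP_jU_{k-j}+\sum_{j=1}^{k-1}U_{k-j}M_j .
\end{equation}
Then $PU=UM$, and nothing in the construction depends on $K$. This finishes the proof for $s=\infty$. From now on $s<\infty$, and $K$ is a fixed admissible set.

\step{3: the weights}
For $p,k\in\N$ let
\[
W(p,k)=(p+2k)!^{\,s-\frac12}\,p!^{-\frac12}.
\]
This is nondecreasing in $p$. Put $l^*=l$ for $l\le1$ and $l^*=l-1$ for $l\ge2$. We claim that
\begin{gather}
p!^{s-1}k!^{2s-1}\le W(p,k)\le C^{p+k}p!^{s-1}k!^{2s-1},\label{W1}\\
W(p,k)\,W(p',k')\le W(p+p',k+k'),\label{W2}\\
\frac{(p+l)!}{p!}\,W(p+l,k)\le(p+2)\,W(p,k+l^*).\label{W3}
\end{gather}
The first line follows from $p!\,k!^2\le(p+2k)!\le3^{p+2k}p!\,k!^2$. In \eqref{W2} the quotient of the two sides is
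\[
\binom{p+p'}{p}^{\frac12}\binom{p+p'+2k+2k'}{p+2k}^{\frac12-s}\le1 .
\]
In \eqref{W3} the left side divided by $W(p,k+l^*)$ is
\[
\Big(\frac{(p+l)!}{p!}\Big)^{\frac12}\Big(\frac{(p+2k+l)!}{(p+2k+2l^*)!}\Big)^{s-\frac12}.
\]
This is at most $1$ for $l\le1$. For $l\ge2$, the second fraction is the inverse of a product of $l-2$ integers larger than $p+l$. These dominate the factors $p+3,\dots,p+l$ of the first fraction. What remains is at most $\sqrt{(p+1)(p+2)}\le p+2$.

\step{4: the estimate for \eqref{tr}}
Apply Lemma \ref{max} to $ZU'=F+U_0M'+U'M_0-fU'$. There is $n_1\ge n_0$ such that, for $n>n_1$, the term $C|U'|_n$ on the right is absorbed by $n|U'|_n$. Since $Z$ and $f$ are of class $G^s$, we obtain
\begin{equation}\label{high}
|U'|_n\le\frac Cn\big(|F|_n+\|M'\|\,|U_0|_n\big)+\sum_{i<n}C^{n-i}(n-i)!^{s-1}|U'|_i,\qquad n>n_1 .
\end{equation}

We group the low derivatives together by setting
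\[
[u]_0=\max_{n\le n_1}|u|_n,\qquad[u]_p=|u|_{n_1+p}\quad(p\ge1),\qquad i'=\max(i-n_1,0).
\]
Then $|u|_i\le[u]_{i'}$, and each value of $i'$ comes from at most $n_1+1$ values of $i$. If $i\le n\le n_1+p$, then $n-i\le p-i'+n_1$. Hence
\begin{equation}\label{shift}
C^{n-i}(n-i)!^{s-1}\le C_1^{p-i'+1}(p-i')!^{s-1}
\end{equation}
for some $C_1\geq1$. We choose $C_1$ so that this holds for the constants in both \eqref{high} and Proposition \ref{conj}(b). After enlarging $C_1$, the inequalities \eqref{low} and \eqref{high} become $[U']_0+\|M'\|\le C[F]_0$ and
\begin{equation}\label{high2}
[U']_p\le\frac C{p+1}\big([F]_p+\|M'\|[U_0]_p\big)+\sum_{i<p}C_1^{p-i}W(p-i,0)[U']_i,\qquad p\ge1 .
\end{equation}

Fix $R=3C_1$ and define
\[
\|u\|_k=\sup_p\frac{[u]_p}{R^pW(p,k)},\qquad\|u\|'_k=\sup_p\frac{[u]_p}{(p+1)R^pW(p,k)} .
\]
By \eqref{W2}, the sum in \eqref{high2} is at most
\[
\tfrac12R^pW(p,k)\,\max_{i<p}\frac{[U']_i}{R^iW(i,k)}.
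\]
The row $U_0$ satisfies \eqref{high2} with $F=0$ and $M'=0$. Induction on $p$ thus shows that $\|U_0\|_0<\infty$. For the solution of \eqref{tr} we have $\|M'\|\le CW(0,k)\|F\|'_k$. Hence $\|M'\|[U_0]_p\le CR^pW(p,k)\|F\|_k'$ by \eqref{W2}, and the same induction gives
\begin{equation}\label{inv}
\|U'\|_k+\frac{\|M'\|}{W(0,k)}\le C\|F\|'_k,
\end{equation}
with $C$ independent of $k$.

\step{5: the estimate for $P_j$}
Let $j\ge1$ and $0\le l\le j+1$. Then $l^*\le j$ and $(j+1-l)!\le2^{j+1}(j-l^*)!$. Furthermore
\[
\frac{(i+l)!}{i!}\le(n_1+1)^l\,\frac{(i'+l)!}{i'!},\qquad|u|_{i+l}\le\|u\|_kR^{i'+l}W(i'+l,k).
\]
Insert these bounds and \eqref{shift} into Proposition \ref{conj}(b). By \eqref{W1} and \eqref{W3},
\[
[P_ju]_p\le C^j\|u\|_k\sum_{l=0}^{j+1}\sum_{i=0}^pC_1^{p-i}R^i\,W(p-i,j-l^*)\,(i+2)\,W(i,k+l^*).
\]
Using \eqref{W2} and $R=3C_1$, we conclude that
\begin{equation}\label{Pj}
\|P_ju\|'_{k+j}\le C^j\|u\|_k,
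\end{equation}
again with $C$ independent of $j$ and $k$.

\step{6: conclusion}
Put $y_0=\|U_0\|_0$ and $y_k=\|U_k\|_k+\|M_k\|/W(0,k)$ for $k\ge1$. From \eqref{Fk}, \eqref{inv}, \eqref{Pj} and \eqref{W2} we get
\[
y_k\le\sum_{j=1}^kC^jy_{k-j}+C\sum_{j=1}^{k-1}y_jy_{k-j}.
\]
For small $r>0$, the sums $Y_N=\sum_{k=1}^Ny_kr^k$ therefore satisfy
\[
Y_N\le2Cr(y_0+Y_{N-1})+CY_{N-1}^2 .
\]
If $r$ is small enough, induction gives $Y_N\le4Cy_0r$ for all $N$. So $y_k\le C^{k+1}$. Since $|U_k|_n\le y_kR^nW(n,k)$ and $\rho$ is bounded below on $K$, the proposition follows from \eqref{W1}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

We write $t=\sqrt\ep$. For a symbol $g$, expand $g(ty)e^{-2\varphi(ty)/t^2}$ formally in powers of $t$. The coefficients are polynomials in $y$ times $e^{-2\varphi_0(y)}$. Let $\mathcal I(g)$ be the series obtained by integrating them over $\R^d$. The odd powers of $t$ have odd coefficients, so $\mathcal I(g)$ is a series in $\ep$.

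\begin{Lem}\label{laplace}
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $0$, and let $g(\cdot\,;\ep)$ realize $g$ in $C(\supp\chi)$. Let $\nu$ be Lebesgue measure or the measure defining the norm of $\ell^2(\Gx)$. Then, uniformly in $x_0$,
\[
\ep^{-d/2}\int\chi^2g(\cdot\,;\ep)\,e^{-2\varphi/\ep}\,d\nu\approx\mathcal I(g).
\]
\end{Lem}

\begin{proof}
Choose $\delta,c>0$ so that $\chi=1$ and $2\varphi\ge4c|x|^2$ for $|x|\le\delta$. The region $|x|>\delta$ contributes $O(e^{-c'/\ep})$.

First let $g$ be independent of $\ep$, with $|g|_{n,x}\le A_0C_0^nn!^{s-1}$ for $|x|\le\delta$. For $y=|y|\omega$ and $r=t|y|\le\delta$ we have
\[
\Xi(t,y):=g(ty)e^{-2\varphi(ty)/t^2}=g(r\omega)e^{-|y|^2\phi_\omega(r)},\qquad\phi_\omega(r)=2r^{-2}\varphi(r\omega)\ge4c .
\]
The $\phi_\omega$ are of class $G^s$, uniformly in $\omega$. Lemma \ref{exp} with $\theta=c$ gives
\begin{equation}\label{Xi}
\frac{|\partial_t^N\Xi|}{N!}\le A_0C^NN!^{s-1}|y|^Ne^{-3c|y|^2}\le A_0C^{N+1}N!^{s-\frac12}e^{-2c|y|^2}.
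\end{equation}
Write $\Xi_j(y)=\partial_t^j\Xi(0,y)/j!=Q_j(y)e^{-2\varphi_0(y)}$, where $Q_j$ is a polynomial. The formal version of Lemma \ref{exp}, applied with complex unit vectors $\omega$, gives $|Q_j(y)|\le A_0C^jj!^{s-1}|y|^je^{c|y|^2}$ on $\C^d$. Hence
\begin{equation}\label{Xij}
|\Xi_j(y)|\le A_0C^{j+1}j!^{s-\frac12}e^{-2c|\operatorname{Re}y|^2+C|\operatorname{Im}y|^2},\qquad y\in\C^d .
\end{equation}
We shall use the inequality
\begin{equation}\label{tail}
e^{-c'/t^2}\le C^{n+1}n!^{1/2}t^n,\qquad n\in\N .
\end{equation}

For $t|y|\le\delta$ apply Taylor's formula and \eqref{Xi}. For $t|y|>\delta$ apply \eqref{Xij}, and \eqref{tail} with $n=N-j$. This gives, for all $y\in\R^d$,
\[
\Big|\mathbf 1_{\{t|y|\le\delta\}}\Xi(t,y)-\sum_{j<N}t^j\Xi_j(y)\Big|\le A_0C^{N+1}N!^{s-\frac12}t^Ne^{-c|y|^2}.
\]
Integration proves the claim for Lebesgue measure.

For the lattice measure we get Riemann sums of $\Xi_j$ over a translate of $t\Gamma$ in place of integrals. By \eqref{Xij} and a shift of the contour, the Fourier transform of $\Xi_j$ at $\xi$ is at most $A_0C^{j+1}j!^{s-1/2}e^{-c'|\xi|^2}$. By Poisson's formula, the Riemann sum and the integral differ by at most $A_0C^{j+1}j!^{s-1/2}e^{-c''/t^2}$, for every translate. By \eqref{tail} these errors are absorbed in the remainder.

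In general, write $g(\cdot\,;\ep)=\sum_{2k<N}\ep^kg_k+O(C^{N+1}N!^{s-1/2}t^N)$. Apply the above to $g_k$, with $N-2k$ in place of $N$ and $A_0=C^{k+1}(2k)!^{s-1/2}$.
\end{proof}

Let $\mathcal A$ be the ring of real formal series $\sum_{j\ge0}c_jt^j$ with $|c_j|\le C^{j+1}j!^{s-1/2}$ for some $C$. Put $\mathcal K=\mathcal A[t^{-1}]$. An element of $\mathcal A$ without constant term can be divided by $t$ within $\mathcal A$.

The ring $\mathcal A$ is closed under substitution into functions of several variables that are analytic near the constant terms. Indeed, for $s<\infty$ the norm $\sum_j|c_j|r^j/j!^{s-1/2}$ is submultiplicative, and it tends to $0$ with $r$ if $c_0=0$. In particular $\mathcal K$ is a field, and any element with leading term $ct^{2n}$, $c>0$, has a square root in $\mathcal K$.

The next lemma is Rellich's theorem for this field. For unrestricted formal series see \cite{KS}.

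\begin{Lem}\label{rellich}
A symmetric matrix over $\mathcal K$ can be diagonalized by an orthogonal matrix over $\mathcal K$.
\end{Lem}

\begin{proof}
We use induction on the size, and may assume that the matrix is not scalar. Subtract a scalar and divide by a power of $t$. This gives a matrix $X(t)$ over $\mathcal A$ with $X(0)\ne0$ and trace zero. So $X(0)$ has at least two distinct eigenvalues.

For real symmetric $X$ near $X(0)$, the spectral projection onto the cluster near one of these eigenvalues is analytic in $X$. Apply this projection and its complement to the corresponding vectors of an eigenbasis of $X(0)$, and orthonormalize. We obtain an orthogonal matrix $O(X)$, analytic in $X$, such that $O(X)^TXO(X)$ splits into two smaller blocks. Substitute $X=X(t)$ and apply the induction hypothesis to the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step{1: a vector of quasimodes}
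Realize the series $U$ and $M$ of Proposition \ref{formal}, and put
\[
\mathbf v=\ep^{-d/4}\chi\,U(\cdot\,;\ep)e^{-\varphi/\ep},\qquad\mathbf r=H_\ep\mathbf v-\ep\,\mathbf vM(\ep).
\]
By Proposition \ref{conj}(c), $\sup_Ke^{\varphi/\ep}|\mathbf r|$ is negligible. Let $\{|x|\le2\delta\}\subset K$. Splitting the jumps at $\ep|\eta|=\delta$ gives
\[
\|\mathbf 1_{\R^d\setminus K}\,\mathbf r\|\le C\|\mathbf 1_{\{|x|>\delta\}}\mathbf v\|+Ce^{-1/\ep}\|\mathbf v\|=O(e^{-c/\ep})
\]
in both $L^2$ and $\ell^2$. So $\|\mathbf r\|$ is negligible.

By Lemma \ref{laplace}, the Gram matrix of $\mathbf v$, in either space, realizes $S=\mathcal I(U^TU)$. In particular $S$ has entries in $\mathcal A$. The matrix $\langle\mathbf v,H_\ep\mathbf v\rangle$ is symmetric and realizes $\ep SM$. Hence the formal series $SM$ is symmetric.

\step{2: diagonalization}
Let $\mathcal W$ be the $\mathcal K$-span of the components of $U$, with the bilinear form $(u,u')=\mathcal I(uu')$. It has dimension $m$. The operator $P$ acts on $\mathcal W$ with matrix $M$, and it is symmetric by Step 1.

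A nonzero $u\in\mathcal W$ has a nonzero Taylor series at $x=0$, because the Taylor series of the components of $U_0$ are independent. So, formally, $u(ty)=t^nh(y)+O(t^{n+1})$ with $n\in\Z$ and a polynomial $h\ne0$. It follows that
\begin{equation}\label{pos}
(u,u)=t^{2n}\Big(\int h^2e^{-2\varphi_0}\,dy+O(t)\Big).
\end{equation}
The Gram--Schmidt procedure can therefore be carried out over $\mathcal K$. By Lemma \ref{rellich} there is $Q\in GL_m(\mathcal K)$ with
\[
Q^TSQ=\mathbf 1,\qquad MQ=Q\diag(E_1,\dots,E_m).
\]
The $E_j\in\mathcal K$ are roots of $\det(z-M)$. This polynomial is monic over $\mathcal A$ and reduces to $(z-E)^m$ at $t=0$. Hence $E_j\in E+t\mathcal A$.

Set $(u_1,\dots,u_m)=UQ$. Then (a) follows from Proposition \ref{formal}. For the realization $U(\cdot\,;\ep)Q(\ep)$, parts (b) and (c) follow from Step 1. Any other realization differs from this one by a negligible amount on $\supp\chi$. This affects neither (b) nor (c), because $\sup_K|\mathcal P_\ep(\chi u)|\le C\ep^{-1}\sup|u|$, and the estimate outside $K$ is unchanged.

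\step{3: parity}
By \eqref{pos}, $u_j(ty)=h_j(y)+O(t)$, where the polynomials $h_j$ are orthonormal in $L^2(e^{-2\varphi_0}dy)$. Under $x=ty$, the part of order $l\le k+1$ of $\ep^kP_k$ becomes $O(t^{2k-l})$, and $Z$ becomes $2\sum_\nu\lambda_\nu y_\nu\partial_\nu+O(t)$. By Proposition \ref{conj}(a), the term of order $t^0$ in $Pu_j=E_ju_j$ is
\[
\Big(-\Delta+2\sum_\nu\lambda_\nu y_\nu\partial_\nu+e_0\Big)h_j=Eh_j .
\]
So the $h_j$ form a basis of the space $\mathcal H$ spanned by the Hermite polynomials with $e_\alpha=E$. On $\mathcal H$ the reflection $y\mapsto-y$ has trace $m_+-m_-$.

Let $\iota$ denote the substitution $t\mapsto-t$. It fixes $U$, $M$, $S$ and $P$, so it permutes the $E_j$. The vector $\iota u_j$ is an eigenvector for $\iota E_j$, and $(\iota u_j)(ty)=h_j(-y)+O(t)$. It is thus a combination of the $u_i$ with $E_i=\iota E_j$, with coefficients $(\iota u_j,u_i)\in\mathcal A$.

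Put $\mathcal H_z=\operatorname{span}\{h_j:E_j=z\}$. We have shown that the reflection maps $\mathcal H_z$ onto $\mathcal H_{\iota z}$. Only the spaces with $\iota z=z$ contribute to its trace. Their total dimension is therefore at least $|m_+-m_-|$.

If $\iota z=z$, the kernel of $M-z$ has a basis fixed by $\iota$, and orthogonalization preserves this property. By \eqref{pos}, normalization multiplies each vector by a power of $t$ and a series in $\ep$. With this choice of basis, $\iota u_j=\pm u_j$, and the sign is the parity of $h_j$. This proves (d).
\end{proof}

\section{Proof of Theorem \ref{exact}}\label{s6}

In this section norms are those of $\ell^2(\Gx)$, and functions on $\Gx\cap\Sigma$ are extended by zero. All constants are uniform in $x_0$. We start with a discrete Agmon inequality of the kind used in \cite{KR1}.

\begin{Lem}\label{agmon}
Let $\Phi\in C^2(\R^d)$ be real and bounded, with $|\nabla\Phi|+\|D^2\Phi\|\le C_0$. For real $g$ in the domain of $H_\ep$,
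\[
\langle g,e^{\Phi/\ep}H_\ep e^{-\Phi/\ep}g\rangle\ge\mathcal D(g)+\big\langle g,\big(V-q_0(\cdot,\nabla\Phi)-C\ep\big)g\big\rangle .
\]
Here $\mathcal D(g)=\frac12\sum_{\eta\neq0}\big\||a_\eta^{(0)}|^{1/2}(g(\cdot+\ep\eta)-g)\big\|^2$, and $C$ depends on $\Phi$ only through $C_0$.
\end{Lem}

\begin{proof}
Put $\beta_\eta(x)=a_\eta(x;\ep)\cosh\big((\Phi(x+\ep\eta)-\Phi(x))/\ep\big)$. By Hypothesis \ref{hyp1}(a)(iii), the kinetic part of the left side equals
\[
\sum_\eta\langle g,\beta_\eta g\rangle-\frac12\sum_\eta\big\langle g(\cdot+\ep\eta)-g,\ \beta_\eta\,(g(\cdot+\ep\eta)-g)\big\rangle .
\]
By Taylor's formula, $\beta_\eta=a_\eta^{(0)}\cosh(\eta\cdot\nabla\Phi)+O(\ep e^{-|\eta|})$. Now use Hypothesis \ref{hyp1}(a)(ii) and $\cosh\ge1$.
\end{proof}

The next lemma is part of the harmonic approximation of \cite{KR2}. We include a proof because we need it for all $\Sigma$ and uniformly in $x_0$.

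\begin{Lem}\label{count}
Let $I$ be a compact interval. For small $\ep$, the spectrum of $H^\Sigma_\ep$ in $\ep I$ consists of at most $\#\{\alpha:e_\alpha\in I\}$ eigenvalues, counted with multiplicity.
\end{Lem}

\begin{proof}
Lemma \ref{agmon} gives $T_\ep\ge-C\ep$, and $V\ge c_0$ outside a finite subset of the lattice. So the spectrum in $\ep I$ is discrete. Let $\psi$ be a real normalized eigenfunction with eigenvalue in $\ep I$. We have $V\ge c\min(|x|^2,1)-C\ep$, so Lemma \ref{agmon} with $\Phi=0$ gives
\[
\mathcal D(\psi)+\langle\psi,\min(|x|^2,1)\psi\rangle\le C\ep .
\]
If $a^{(0)}_\eta(0)<0$, it follows that $\|\psi(\cdot+\ep\eta)-\psi\|\le Ct$: use the first term near $0$ and the second elsewhere. Finitely many such $\eta$ generate $\Gamma$. Hence $\|\psi(\cdot+\ep\eta)-\psi\|\le Ct|\eta|$ for all $\eta\in\Gamma$.

Extend $\psi$ as a constant to each lattice cell, and put $\Psi(y)=t^{d/2}\psi(ty)$. Then
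\[
\|\Psi\|_{L^2}=1,\qquad\|\Psi(\cdot+h)-\Psi\|_{L^2}\le C(|h|+t),\qquad\int\min(|y|^2,t^{-2})\Psi^2\,dy\le C .
\]
By the Kolmogorov--Riesz theorem, any sequence of such functions with $\ep\to0$, and arbitrary $x_0$, has a subsequence converging in $L^2$.

For $\phi\in C_0^\infty(\R^d)$ let $\phi_t=t^{-d/2}\phi(\cdot/t)$. It is supported in $\Omega$ for small $t$. By Taylor's formula, $\|\ep^{-1}H_\ep\phi_t-(\mathcal L\phi)_t\|\to0$, where
\[
\mathcal L=-\Delta+\sum_\nu\lambda_\nu^2y_\nu^2+e_0-\sum_\nu\lambda_\nu .
\]
Testing the eigenvalue equation against $\phi_t$ shows that each limit is an eigenfunction of $\mathcal L$ with eigenvalue in $I$. Orthonormal families have orthonormal limits, and the eigenvalues of $\mathcal L$ are the $e_\alpha$. A sequence $\ep\to0$ violating the bound is therefore impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We may assume that $K$ is admissible. Choose a compact $K_1\subset\Omega$ containing $K$ in its interior. Let $v_i$ be the quasimodes of Theorem \ref{main} for $K_1$, and put $r_i=(H_\ep^\Sigma-\ep E_i(\ep))v_i$.

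\step{1: unweighted estimates}
Let $\Pi$ be the spectral projection of $H_\ep^\Sigma$ for $\ep I$. Then $\|(1-\Pi)v_i\|\le C\ep^{-1}\|r_i\|$ is negligible. So the $\Pi v_i$ are orthonormal up to negligible errors, and by Lemma \ref{count} they form a basis of the range of $\Pi$. After orthonormalization, the matrix of $H^\Sigma_\ep$ in this basis is $\ep\diag(E_i(\ep))$ plus a negligible symmetric matrix. The min-max principle gives (a).

Let $\psi$ be as in (b). We have $(\mu_j-\ep E_i(\ep))\langle\psi,v_i\rangle=\langle\psi,r_i\rangle$. For $i\notin J$ the first factor is bounded below in modulus by a power of $\ep$, so $\langle\psi,v_i\rangle$ is negligible. Let $(\gamma_i)_{i\in J}$ be the normalization of $(\langle\psi,v_i\rangle)_{i\in J}$; it depends on the choice of $K_1$ and $\chi$ only up to negligible terms. Put $v=\sum_{i\in J}\gamma_iv_i$ and $w=\psi-v$. Then
\begin{equation}\label{unw}
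\|w\|\quad\text{and}\quad\sup_{K_1}e^{\varphi/\ep}|(H_\ep-\mu_j)v|\quad\text{are negligible.}
\end{equation}

\step{2: a rough decay estimate}
We claim that for every $\beta>0$
\begin{equation}\label{rough}
|w|\le C_\beta\,e^{(\beta-\varphi)/\ep}\quad\text{on }K_1\cap\Gx .
\end{equation}
This is clear for $v$, so we consider $\psi$. For large $S_1,R_1$ and small $c>0$, the function
\[
\tilde\varphi=\max\big(0,\ \min(\bar\varphi,\ S_1-c(|x|-R_1)_+)\big)
\]
is Lipschitz, has compact support and equals $\varphi$ on $K_1$. It satisfies $q(x,\nabla\tilde\varphi)\le0$ almost everywhere. Here we use that $V_0\geq c_0$ for $|x|\ge R_0$, and that $q_0(x,\xi)\le C|\xi|^2$ for $|\xi|\le1$.

Let $\tilde\varphi_h$ be a mollification at scale $h$. By Jensen's inequality, $q(x,\nabla\tilde\varphi_h)\le o(1)$ uniformly as $h\to0$. For small $\sigma>0$ put $\Phi=(1-\sigma)\tilde\varphi_h$. By convexity, $q(x,\nabla\Phi)\le o(1)-\sigma V_0$. If $h$ and then $\ep$ are small, it follows that $V-q_0(x,\nabla\Phi)\ge c_\sigma>0$ for $|x|\ge\sigma$. Lemma \ref{agmon} for $g=e^{\Phi/\ep}\psi$ now gives
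\[
\|e^{\Phi/\ep}\psi\|\le C\exp\Big(\max_{|x|\le\sigma}\Phi(x)/\ep\Big).
\]
Taking $\sigma$ and $h$ small proves \eqref{rough}.

\step{3: a weight that equals $\varphi$ only on $K$}
Choose a smooth $\omega_0\ge0$ on $\Omega$ whose zero set is $K$, and put
\[
\omega(x)=\int_0^\infty e^\tau\omega_0(\kappa_\tau x)\,d\tau .
\]
Locally in $x$ the integrand vanishes for large $\tau$. So $\omega$ is smooth, its zero set is $K$, and $Z\omega=\omega+\omega_0\ge\omega$. Since $\omega\ge0$, we also have $|\nabla\omega|^2\le C\omega$ on $K_1$. For small $\sigma>0$, the function $\varphi_1=\varphi-\sigma\omega$ therefore satisfies, on $K_1$,
\[
\tfrac12\varphi\le\varphi_1\le\varphi,\qquad q(x,\nabla\varphi_1)\le-\sigma Z\omega+C\sigma^2|\nabla\omega|^2\le0 .
\]

We add the logarithmic correction of Helffer and Sj\"ostrand \cite{HS}. For $\Lambda\geq1$ let
\[
\Phi=\varphi_1-\Lambda\ep\log(\Lambda+\varphi_1/\ep),\qquad\text{so that}\quad\nabla\Phi=(1-\theta)\nabla\varphi_1,\quad\theta=\frac{\Lambda\ep}{\Lambda\ep+\varphi_1}.
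\]
Since $|\nabla\varphi_1|^2\le C\varphi_1$, the $C^2$ norm of $\Phi$ on $K_1$ is bounded independently of $\Lambda$, for $\ep\le\ep(\Lambda)$. By convexity, $-q(x,\nabla\Phi)\ge\theta V_0\geq0$. Where $\varphi_1\ge\Lambda\ep$, this is at least $c\Lambda\ep$. Where $\varphi_1\le\Lambda\ep$, we have $e^{\Phi/\ep}\le e^\Lambda$.

\step{4: the weighted estimate}
Choose $\delta>0$ and a real $\zeta\in C_0^\infty(\R^d)$ such that $\zeta=1$ on the $2\delta$-neighborhood of $K$, and the $\delta$-neighborhood of $\supp\zeta$ lies in $K_1$. Cut $\Phi$ off outside a neighborhood of $\supp\zeta$, and apply Lemma \ref{agmon} to $g=e^{\Phi/\ep}\zeta w$. For a large fixed $\Lambda$, Step 3 gives
\begin{equation}\label{last}
\ep\|g\|^2\le\big\langle g,e^{\Phi/\ep}(H_\ep-\mu_j)(\zeta w)\big\rangle+C\ep\|w\|^2 .
\end{equation}
On $\supp\zeta$ we have
\[
(H_\ep-\mu_j)(\zeta w)=-\zeta(H_\ep-\mu_j)v+\sum_\eta a_\eta\big(\zeta(\cdot+\ep\eta)-\zeta\big)\,w(\cdot+\ep\eta).
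\]
Multiply this by $e^{\Phi/\ep}\le e^{\varphi/\ep}$. The first term becomes negligible by \eqref{unw}. In the sum, the terms with $\ep|\eta|>\delta$ contribute $O(e^{-b/\ep})$ for every $b$.

The terms with $\ep|\eta|\le\delta$ vanish unless $x$ has distance at least $\delta$ from $K$. There $\Phi\le\varphi-c_1$ for some $c_1>0$. By \eqref{rough} with $\beta=c_1/2$, these terms contribute at most
\[
C\sum_\eta|a_\eta|\,e^{C|\eta|}\,e^{-c_1/(2\ep)}=O(e^{-c_1/(2\ep)}).
\]
So \eqref{last} shows that $\|g\|$ is negligible. On $K$ we have $e^{\Phi/\ep}\ge c\,\ep^\Lambda e^{\varphi/\ep}$, and $|g(x)|\le C\ep^{-d/2}\|g\|$ at each lattice point. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s7}

All potentials in this section have the form $x^2+O(x^4)$. Thus $\lambda_1=1$, $E=1$ and $m=1$, and $E_1$ is a series in $\ep$. By Lemmas \ref{agmon} and \ref{count}, $\mu_1$ is the lowest eigenvalue.

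Suppose that $\tilde V_0-V_0=\nu x^{2k+2}+O(x^{2k+3})$ with $k\ge1$, and let $v$ and $\tilde v$ be the two quasimodes. With a suitable choice of signs, both converge after rescaling to $\pi^{-1/4}e^{-y^2/2}$. The symmetry of $H_\ep$ gives
\begin{equation}\label{cmp}
\ep\big(\tilde E_1(\ep)-E_1(\ep)\big)\langle v,\tilde v\rangle=\langle v,(\tilde V_0-V_0)\tilde v\rangle+O(\ep^\infty)=\ep^{k+1}\big(\nu g_k+o(1)\big),
\end{equation}
where $\langle v,\tilde v\rangle\to1$ and
\[
g_k=\pi^{-1/2}\int y^{2k+2}e^{-y^2}\,dy=\frac12\cdot\frac32\cdots\frac{2k+1}2\ge\frac{k!}2 .
\]
In particular, $E_1$ depends only on the Taylor series of $V_0$ at $0$.

(a) Consider the Taylor series $x^2+\sum_{k\ge1}\nu_kx^{2k+2}$. By \eqref{cmp}, $E_{1,2k}$ equals $g_k\nu_k$ plus a function of $\nu_1,\dots,\nu_{k-1}$. Take $\nu_k=\pm(2k)!^{s-1}$, and choose the signs successively so that
\[
|E_{1,2k}|\ge g_k|\nu_k|\ge\tfrac12k!^{2s-1}.
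\]
For $s=1$ the Taylor series converges near $0$. For $s>1$ we use the Borel theorem in Gevrey classes \cite{Ca}: any sequence bounded by $C^{n+1}n!^s$ is the sequence of derivatives at $0$ of a function of class $G^s$. In both cases we obtain $V_0$ near $0$. We join it smoothly to $x^2$ outside a small neighborhood, keeping $V_0\ge x^2/2$.

(b) Let first $s>1$ and $x_0=0$. Take $V_0=x^2$ and $\tilde V_0=x^2+\exp(-|x|^{-1/(s-1)})$. Both are of class $G^s$, and they have the same Taylor series. Let $\mu$ and $\tilde\mu$ be the lowest eigenvalues, and let $\tilde\psi$ be the normalized ground state for $\tilde V_0$. By the variational principle,
\[
\tilde\mu-\mu\ge\ep\exp\big(-|x|^{-1/(s-1)}\big)\,\tilde\psi(x)^2\qquad\text{for every }x\in\ep\Z .
\]
For the lowest level we have $U_0(0)\ne0$ and $u_1=\pm S^{-1/2}U$, where $S$ has a positive constant term. So Theorem \ref{exact}(b) gives $|\tilde\psi(x)|\ge c\,e^{-Cx^2/\ep}$ near $0$. Choose a lattice point $x$ between $\ep^{(s-1)/(2s-1)}$ and twice this number. Then $x^{-1/(s-1)}$ and $x^2/\ep$ are both $O(\ep^{-1/(2s-1)})$, and the claim follows.

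For $s=1$ take $V_0=x^2$ on the two lattices $\ep\Z$ and $\ep\Z+\ep/2$. The assertion is then a weak form of the classical estimate for the first band of Mathieu's equation, see \cite{Ha}. We give the short argument.

The transform $\psi\mapsto\sum_x\psi(x)e^{ix\xi/\ep}$ turns $H_\ep$ into $-\ep^2\partial_\xi^2+2-2\cos\xi$, with periodic and antiperiodic boundary conditions respectively. The two ground states are simple and positive, hence even. Their transforms $\phi$ and $\tilde\phi$ are therefore real and even, with $\phi'(\pi)=0$ and $\tilde\phi(\pi)=0$. Normalize them in $L^2(0,\pi)$. Green's formula and the Cauchy--Schwarz inequality give
\[
|\tilde\mu-\mu|\ge\ep^2|\phi(\pi)\,\tilde\phi'(\pi)| .
\]
The pairs $(\phi,\ep\phi')$ and $(\tilde\phi,\ep\tilde\phi')$ solve first order systems with coefficients $O(1/\ep)$. By Gronwall's inequality and the normalization, $|\phi(\pi)|$ and $|\ep\tilde\phi'(\pi)|$ are at least $e^{-C/\ep}$. Hence $|\tilde\mu-\mu|\ge e^{-C'/\ep}$. \qed

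\end{document}
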